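# The exact decay regularity of the nonlinear Timoshenko system with unequal wave speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the quasilinear damped Timoshenko system with unequal wave speeds, Xu, Mori and Kawashima proved global existence for data small in $B^{3/2}_{2,1}$. They obtained the decay rate $t^{-1/4}$ when the data are also small in $\dot B^{-1/2}_{2,\infty}$. We prove global existence for small-energy data with no derivative on the shear variables, under an asymptotically sharp one-sided slope condition. For these solutions we give a necessary and sufficient condition for each decay rate $t^{-\alpha/2}$, $0<\alpha\le 1/2$, with no smallness of any Besov norm. For integrable data in this class, the rate $t^{-1/4}$ holds exactly when the shear data belong to $B^{1/2}_{2,\infty}$.

## 1. Introduction

Consider on the real line

$$\varphi_{tt}-(\varphi_x-\psi)_x=0,\qquad \psi_{tt}-\sigma(\psi_x)_x-(\varphi_x-\psi)+\gamma\psi_t=0 .$$

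Here $\gamma>0$, the function $\sigma$ is smooth with $\sigma'>0$, and $a:=\sqrt{\sigma'(0)}\ne1$. We normalize $\sigma(0)=0$. The unknown $U=(v,u,p,y)=(\varphi_x-\psi,\varphi_t,\psi_x,\psi_t)$ solves

$$v_t-u_x+y=0,\quad u_t-v_x=0,\quad p_t-y_x=0,\quad y_t-\sigma(p)_x-v+\gamma y=0. \tag{1}$$

We call $(v,u)$ the shear variables and $(p,y)$ the bending variables. The $L^2(\mathbb R)$ norm is written $\|\cdot\|$.

### Previous results

Ide, Haramoto and Kawashima [IHK] showed that the linearized system damps frequency $\xi$ at rate $\xi^2/(1+\xi^2)^2$, so that decay costs regularity. Ide and Kawashima [IK] proved global existence and decay for (1) with small data in $H^6\cap L^1$; see also [MK].

Xu, Mori and Kawashima [XMK] proved global existence for data small in $B^{3/2}_{2,1}$. They proved $\|U(t)\|\lesssim(1+t)^{-1/4}$ for data small in $B^{3/2}_{2,1}\cap\dot B^{-1/2}_{2,\infty}$. They also posed the question of the least regularity giving this rate, and proposed the index $3/2$.

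To our knowledge these remain the best results on this question. Later work concerns the linear or semilinear system, or other damping mechanisms; see [C], which surveys the literature, and [CLSZ].

### New results

Fix $p_*>0$ such that $\sigma'\neq1$ on $[-p_*,p_*]$. For $|p|\le p_*$ put $c(p)=\sqrt{\sigma'(p)}$, $b(p)=1/(\sigma'(p)-1)$, and

$$\rho_\pm=y_x+b(p)u\mp c(p)\big(p_x+b(p)v\big),\qquad \rho=(\rho_+,\rho_-).$$

A state $U\in L^2$ is **admissible** if $(p,y)\in H^1$, $\|p\|_\infty\le p_*$ and $\rho\in L^\infty$. For example, it suffices that $\|p\|_\infty\le p_*$ and

$$(v,u)\in L^2\cap L^\infty,\qquad (p,y)\in H^1\cap W^{1,\infty}.$$

A **strong solution** is a distributional solution, continuous in time with values in $L^2$, whose states are admissible and for which $\|(p,y)\|_{H^1}$ and $\|\rho\|_\infty$ are locally bounded in time.

**Theorem 1 (existence and threshold).** For all $M\ge1$ and $\theta\in(0,1)$ there is $\varepsilon>0$ with the following property. Let $U_0$ be admissible, with $\|\rho_\pm(0)\|_\infty\le M$ and $\|U_0\|<\varepsilon$.

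(i) If $\sigma''(0)\rho_\pm(0,x)\le2\gamma a^2(1-\theta)$ for both signs and almost every $x$, then (1) has a unique global strong solution. If $U_0\in B^{3/2}_{2,1}$, this solution is classical and remains in $B^{3/2}_{2,1}$.

(ii) If $U_0\in H^\infty$ and $\sigma''(0)\rho_j(0,x_0)\ge2\gamma a^2(1+\theta)$ for some sign $j$ and some $x_0$, then the smooth solution blows up in finite time.

**Theorem 2 (characterization of decay).** The number $\varepsilon=\varepsilon(M,\theta)$ can be chosen so that every solution in Theorem 1(i) satisfies $\|U(t)\|\to0$ and, for each $\alpha\in(0,1/2]$,

$$\sup_{t\ge0}(1+t)^{\alpha/2}\|U(t)\|<\infty\quad\Longleftrightarrow\quad (u_0,p_0)\in\dot B^{-\alpha}_{2,\infty}\ \text{ and }\ (v_0,u_0)\in B^{\alpha}_{2,\infty}.$$

In that case

$$\|U(t)\|\le K_\alpha\Big(\|(p_0,y_0)\|_{H^1}+\|(u_0,p_0)\|_{\dot B^{-\alpha}_{2,\infty}}+\|(v_0,u_0)\|_{B^\alpha_{2,\infty}}\Big)(1+t)^{-\alpha/2},$$

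where $K_\alpha$ depends on the data only through $M$, $\theta$ and an upper bound for $\|\rho(0)\|$.

**Corollary 3.** In Theorem 2, assume also that $(u_0,p_0)\in L^1$. Then $\|U(t)\|=O(t^{-1/4})$ if and only if $(v_0,u_0)\in B^{1/2}_{2,\infty}$. If this holds and $(\int u_0,\int p_0)\ne(0,0)$, then $\liminf_{t\to\infty} t^{1/4}\|U(t)\|>0$.

Since $B^{3/2}_{2,1}\subset H^1\cap W^{1,\infty}$, these results contain the existence and decay assertions of [XMK]. They go further in three ways.

* **Existence needs no shear regularity.** Every small $(v_0,u_0)\in L^2$ occurs in Theorem 1(i). Indeed, define $\sigma(p_0)-p_0=-(1+\partial_x)^{-1}v_0$ and $y_0=-(1+\partial_x)^{-1}(b(p_0)u_0)$, which makes $\|\rho(0)\|_\infty$ small. The slopes need not be small either, and the one-sided condition is void when $\sigma''(0)=0$.

* **The exact decay regularity is $B^{1/2}_{2,\infty}$, on the shear variables.** This allows discontinuous shear data in $L^1\cap BV$. On the other hand, let $u_0=p_0=y_0=0$ and $v_0=\chi(x)\sum_{k\ge1}k2^{-k/2}\cos(2^kx)$, where $\chi\neq0$ is a small Schwartz function with compactly supported Fourier transform. These data lie in $L^1\cap L^\infty\cap H^s$ for all $s<1/2$, and the rate $t^{-1/4}$ fails.

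* **The decay conditions are necessary, and need no smallness.** The number $\varepsilon$ is independent of $\alpha$ and of both Besov norms.

The bending variables of our solutions are continuous. We do not study continuation after the blow-up in Theorem 1(ii).

### Methods and conventions

Theorem 1 uses Lax's Riccati equation [L], transversality of different wave families as in John [J], and a weight of Alinhac's type [A]. Related damping estimates along characteristics appear in [Bä], under a high-frequency spectral gap which fails here.

Theorem 2 uses the multipliers of [IHK], Schonbek's Fourier splitting [Sc], and the relative energy [D] between $U$ and its translates. The main step is to exclude transfer of energy to the weakly damped high frequencies. For this we use a normal form in the sense of Shatah [Sh], which is explicit for the weight $\xi^6/(\lambda^6+\xi^6)$. Besov characterizations of decay are known for parabolic problems [Br], where only low frequencies matter.

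Constants denoted by $C$, or implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $\sigma,\gamma,p_*$ unless indicated. Constants $K$ may also depend on $M$, $\theta$ and an upper bound for $\|\rho(0)\|$. The Fourier transform is unitary.

System (1) is symmetrizable, and we use the standard local theory [Ma, Ch. 2]. Data in $H^\infty=\bigcap_kH^k$ generate a unique maximal $H^\infty$ solution, which we call *smooth*. If its lifespan is finite, then $\|U(t)\|_{W^{1,\infty}}$ is unbounded.

## 2. Proof of Theorem 1

### 2.1 Energy and transversality

Put $\kappa=\gamma/2$, $W(p)=\int_0^p\sigma$, and

$$E=\int\Big(\tfrac12(v^2+u^2+y^2)+W(p)\Big)dx,\qquad N=\|U\|+\|(p_x,y_x)\|,\qquad N_0=N(0).$$

Consider a smooth solution with $|p|\le p_*$. Then $E'=-\gamma\|y\|^2$ and $E\approx\|U\|^2$. The definition of $\rho$ gives

$$y_x=-bu+\frac{\rho_++\rho_-}2,\qquad p_x=-bv+\frac{\rho_--\rho_+}{2c}, \tag{2}$$

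so $N\approx\|U\|+\|\rho\|$. The shear waves $w_\pm=(v\mp u)/2$ satisfy

$$(\partial_t\pm\partial_x)w_\pm=-y/2. \tag{3}$$

Hence, on a time interval $I=[t_0,t_1]$,

$$|w_\pm(t,x)|\le m_\pm(x\mp t),\qquad m_\pm(z):=|w_\pm(t_0,z\pm t_0)|+\int_I|y(s,z\pm s)|\,ds. \tag{4}$$

If $|I|\le1$, then $\|m_\pm\|^2\lesssim E(t_0)$.

A *characteristic* will mean a curve $x(t)$ with $\dot x=c$ or $\dot x=-c$. Its speed stays away from $\pm1$. Changing variables in (4), we obtain for $|I|\le1$, every characteristic, and all $z,z'\in\mathbb R$,

$$\int_I|w_\pm(t,x(t))|^2dt\lesssim E(t_0), \tag{5}$$

$$\int_I\!\int|w_+(t,x+z)|^2|w_-(t,x+z')|^2\,dx\,dt\lesssim E(t_0)^2. \tag{6}$$

### 2.2 A Riccati equation without shear derivatives

Let $D_\pm=\partial_t\pm c\partial_x$, $r_\pm=y\mp\int_0^pc$, $R_\pm=\partial_xr_\pm$ and $k=c'/(2c)$. Then

$$D_\pm r_\pm=v-\gamma y,\qquad D_\pm p=R_\mp. \tag{7}$$

We have $\rho_\pm=R_\pm-\Phi_\pm$, where $\Phi_\pm=b(p)(\pm c(p)v-u)$. Differentiating (7) and using (1) gives

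$$D_\pm R_\pm=k(R_\pm^2-R_+R_-)+v_x-\kappa(R_++R_-),$$

$$D_\pm\Phi_\pm=v_x\mp bcy+(\partial_p\Phi_\pm)R_\mp .$$

The term $v_x$ cancels in the difference. Put $J=\sqrt{c/a}$, so that $J'=kJ$, and set

$$\zeta_\pm=J(p)\rho_\pm+\kappa\int_0^pJ .$$

Then

$$D_\pm\zeta_\pm=J\big[kR_\pm^2-\kappa R_\pm-(k\Phi_\pm+\partial_p\Phi_\pm)R_\mp\pm bcy\big].$$

Since $R_\pm=\zeta_\pm/J+O(|U|)$, we obtain, with $k_0=k(0)=\sigma''(0)/(4a^2)$,

$$D_\pm\zeta_\pm=\big(k_0+O(|p|)\big)\zeta_\pm^2-\kappa\zeta_\pm+f_\pm,\qquad |f_\pm|\lesssim(1+|\zeta|)|U|+|U|^2. \tag{8}$$

The hypothesis of Theorem 1(i) reads $k_0\rho_\pm(0)\le\kappa(1-\theta)$.

Apply $\|f\|_\infty^3\le3\int f^2|f_x|$ to $f=p$ and $f=y$. By (2) this gives $\|f\|_\infty^3\lesssim(\|\rho\|_\infty+\|f\|_\infty)\varepsilon^2$. For $\varepsilon\le1$ we conclude that

$$\|(p,y)\|_\infty\lesssim(1+\|\rho\|_\infty)^{1/3}\varepsilon^{2/3}. \tag{9}$$

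In particular $\zeta_\pm(0)=\rho_\pm(0)+O_M(\varepsilon^{2/3})$.

### 2.3 Global smooth solutions

**Proposition 4.** Let $0<\delta<\min(1,p_*)$ and $\nu=\kappa\theta/4$. If $\varepsilon$ is small in terms of $M,\theta,\delta$, then $H^\infty$ data as in Theorem 1(i) generate a global smooth solution, and

$$\begin{gathered}E(0)\le\delta^2,\qquad\|p(t)\|_\infty\le\delta,\qquad \|\rho(t)\|_\infty+N(t)\le\delta+Ke^{-\nu t},\\ N(t)^2\le KN_0^2e^{-\nu t}+C\int_0^te^{-\kappa(t-s)}E(s)\,ds.\end{gathered} \tag{10}$$

*Proof.* Work on the maximal interval on which

$$|p|\le p_*,\qquad|\zeta_\pm|\le M+1,\qquad k_0\zeta_\pm\le\kappa(1-\theta/2).$$

These inequalities are strict at $t=0$. On this interval (9) gives $\|(p,y)\|_\infty\le C_M\varepsilon^{2/3}$. By (5) and (8), along the corresponding characteristic,

$$\dot\zeta_\pm=-(\kappa-k_0\zeta_\pm)\zeta_\pm+\tilde f,\qquad\int_I|\tilde f|\,dt\le C_M\varepsilon^{2/3}\quad\text{for }|I|\le1.$$

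Since $\kappa-k_0\zeta_\pm\ge2\nu$, variation of constants yields

$$\zeta_\pm(t)=\vartheta(t)\zeta_\pm(0)+O_{M,\theta}(\varepsilon^{2/3}),\qquad0<\vartheta(t)\le e^{-2\nu t}. \tag{11}$$

For small $\varepsilon$ all three inequalities are strictly improved. They therefore hold throughout the lifespan.

On a bounded time interval, (3) now bounds $w_\pm$ in $L^\infty$. Then (2) bounds $(p_x,y_x)$, and the $x$-derivative of (3) bounds $\partial_xw_\pm$. So the solution is global.

Multiply (8) by $2\zeta_\pm$ and integrate, using $|\partial_xc(p)|\lesssim|\zeta|+|U|$. This gives

$$\frac d{dt}\|\zeta\|^2+2\kappa\|\zeta\|^2\le C\|\zeta\|_\infty\big(\|\zeta\|^2+E\big)+C\|\zeta\|E^{1/2}.$$

By (11), for small $\varepsilon$ we have $C\|\zeta\|_\infty\le\kappa/2$ after a time depending only on $M,\theta$. Before that time, Gronwall's inequality gives $\|\zeta\|^2\le C_{M,\theta}N_0^2$. After it, $\frac d{dt}\|\zeta\|^2+\kappa\|\zeta\|^2\le CE$.

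Since $N^2\approx E+\|\zeta\|^2$ and $E$ is nonincreasing, the last bound in (10) follows. The other bounds follow from it, (9) and (11), on decreasing $\varepsilon$. ∎

### 2.4 Uniqueness and rough data

**Lemma 5.** Two strong solutions on $[0,T]$ satisfy

$$\sup_{[0,T]}\|\tilde U-U\|\le C_T\|\tilde U(0)-U(0)\|.$$

The constant depends only on $T$ and on bounds for $\|U\|,\|\tilde U\|,\|\rho\|_\infty,\|\tilde\rho\|_\infty$ on $[0,T]$.

*Proof.* For a strong solution, $(p,y)$ is bounded and belongs to $H^1((0,T)\times\mathbb R)$. So (4) and (7) hold almost everywhere.

Let $m_\pm\in L^2$ be the sums of the majorants (4) of the two solutions on $[0,T]$. Put $m=m_+(x-t)+m_-(x+t)$ and $d_\pm=\tilde r_\pm-r_\pm$. Then $|d|\approx|\tilde p-p|+|\tilde y-y|$, and

$$D_\pm d_\pm=\mp(\tilde c-c)\tilde R_\pm+(\tilde v-v)-\gamma(\tilde y-y).$$

By (2), $|\partial_xc|+|\tilde R_\pm|\le C_T(1+m)$. Therefore

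$$\partial_td_\pm^2\pm\partial_x(c\,d_\pm^2)\le C_T(1+m)|d|^2+|\tilde v-v|^2. \tag{12}$$

Define the bounded functions

$$\chi_\pm(t,x)=\sum_{j=\pm1}\operatorname{sgn}(\pm a-j)\int_{-\infty}^{x-jt}m_j(z)^2dz .$$

They satisfy $D_\pm\chi_\pm=\sum_j|{\pm c}-j|\,m_j(x-jt)^2\gtrsim m^2$.

Multiply (12) by $e^{-\chi_\pm}$, integrate, and add over the two signs. The integration by parts is justified by approximating $m_j^2$ in $L^1$, since $d$ is bounded. For some $c_T>0$ we get

$$\frac d{dt}\sum_\pm\int e^{-\chi_\pm}d_\pm^2+c_T\int m^2|d|^2\le C_T\int(1+m)|d|^2+C_T\|\tilde v-v\|^2.$$

Young's inequality absorbs the term containing $m$ on the right. Moreover, (3) gives

$$\|(\tilde w_\pm-w_\pm)(t)\|\le\|(\tilde w_\pm-w_\pm)(0)\|+C\int_0^t\|d\|\,ds.$$

Gronwall's inequality completes the proof. ∎

*Proof of Theorem 1(i).* Convolve $p_0,y_0,\rho_+(0),\rho_-(0)$ with nonnegative mollifiers of mass one. Define $(v_0^n,u_0^n)$ from the mollified functions by solving (2). The resulting data $U_0^n$ lie in $H^\infty$ and converge to $U_0$ in $L^2$. For large $n$ they satisfy the same hypotheses, with $\|\rho^n(0)\|\le\|\rho(0)\|$ and $N^n(0)\to N_0$.

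By Proposition 4 and Lemma 5, the solutions $U^n$ converge in $C([0,T];L^2)$ for every $T$. By (10), $p^n$ converges uniformly on $[0,T]\times\mathbb R$, and $\rho^n(t)$ converges weakly in $L^2$ to the corresponding quantity for the limit. So the limit is a global strong solution. It is unique by Lemma 5.

Finally let $U_0\in B^{3/2}_{2,1}$. There is a local classical solution in this space, which continues as long as $\int\|U_x\|_\infty dt$ is finite [XMK, Prop. 4.1]. It coincides with our solution by Lemma 5. As in Proposition 4, (2) and (3) bound $\|U_x\|_\infty$ on bounded intervals, so it is global. ∎

### 2.5 Blow-up

*Proof of Theorem 1(ii).* Here $k_0\ne0$. Set

$$Z_0=4|k_0|(M+1)+16\kappa+2,\qquad T=\frac{4Z_0}{\kappa^2\theta}+11,$$

and suppose that the solution is smooth on $[0,T]$. By (9) at $t=0$, (7), (5) and Gronwall's inequality, $\|(p,y)\|_\infty\le C_{M,T}\,\varepsilon^{2/3}$ as long as $|p|\le p_*$. For small $\varepsilon$ this therefore holds on all of $[0,T]$.

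Put $z_\pm=k_0\zeta_\pm$ and $Z(t)=\max\{1,\sup_{s\le t,\pm}\|z_\pm(s)\|_\infty\}$. By (5) and (8), along its characteristics each $z=z_\pm$ satisfies

$$\dot z\ge(1-\eta)z^2-\kappa z-|\tilde f|,\qquad\int_0^t|\tilde f|\le\eta Z(t),$$

where $\eta\to0$ as $\varepsilon\to0$. Take $\eta\le1/8$. In particular,

$$z_\pm(t,x)\ge-Z_0/4-\eta Z(t). \tag{13}$$

Follow the $j$-characteristic from $x_0$. For small $\eta$, while $Z\le Z_0$ and $z\ge\kappa(1+\theta/2)$, we have

$$z(t)\ge z(0)-\eta Z_0+\kappa^2\theta t/4.$$

For small $\varepsilon$ we also have $z(0)-\eta Z_0>\kappa(1+\theta/2)$. So the lower bound on $z$ persists, and $Z$ reaches $Z_0$ at a first time $t_0\le T-11$.

Suppose $Z$ first reaches $Z_n=2^nZ_0$ at time $t_n$. This value is attained at some point, with positive sign by (13). Follow the characteristic from that point. While $Z\le2Z_n$ and $z\ge Z_n/2$, we have $(1-\eta)z^2-\kappa z\ge Z_n^2/8$, and hence

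$$z(t)\ge\tfrac34Z_n+\tfrac18Z_n^2(t-t_n).$$

Thus $t_{n+1}-t_n\le10/Z_n$. Since $\sum_n10/Z_n\le10$, the function $Z$ is unbounded on $[0,T-1]$. This is a contradiction. ∎

## 3. Dissipation and low frequencies

From now on $U$ is a solution from Theorem 1(i). The number $\delta$ will be fixed in terms of $\sigma,\gamma,p_*$ only.

Let $\Lambda=(1-\partial_x^2)^{1/2}$ and $g=\sigma(p)-a^2p$. For $\lambda\ge1$ let $\mu_\lambda(\xi)=\xi^6/(\lambda^6+\xi^6)$. Define

$$\mathcal D=\|y\|^2+\|\Lambda^{-1}v\|^2+\|\Lambda^{-1}p_x\|^2+\|\Lambda^{-2}u_x\|^2,$$

$$\mathcal L_\lambda=\int_{|\xi|\le1/\lambda}\big(|\hat u|^2+|\hat p|^2\big)d\xi,\qquad\mathcal H_\lambda=\int\mu_\lambda\big(|\hat v|^2+|\hat u|^2\big)d\xi .$$

Splitting frequencies at $1/\lambda$ and $\lambda$ gives

$$E\lesssim\lambda^2\mathcal D+\mathcal L_\lambda+\mathcal H_\lambda. \tag{14}$$

The quantities $E,\mathcal D,\mathcal L_\lambda,\mathcal H_\lambda$ converge locally uniformly in time under the approximation of §2.4. It therefore suffices to prove Lemmas 6 and 7 and Proposition 8 for the smooth solutions of Proposition 4.

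**Lemma 6.** If $\delta$ is small, then $\int_s^\infty\mathcal D\,dt\lesssim E(s)$ for all $s\ge0$.

*Proof.* From (1),

$$\frac d{dt}\langle\Lambda^{-2}y,p_x\rangle=a^2\|\Lambda^{-1}p_x\|^2+\langle\Lambda^{-2}(g_x+v-\gamma y),p_x\rangle-\|\Lambda^{-1}y_x\|^2,$$

$$\begin{aligned}\frac d{dt}\Big(\langle\Lambda^{-2}y,v\rangle+a^2\langle\Lambda^{-2}u,p\rangle\Big)={}&\|\Lambda^{-1}v\|^2+\langle\Lambda^{-2}(g_x-\gamma y),v\rangle\\&+(1-a^2)\langle y,\Lambda^{-2}u_x\rangle-\|\Lambda^{-1}y\|^2,\end{aligned}$$

$$\frac d{dt}\langle\Lambda^{-4}v,u_x\rangle=\|\Lambda^{-2}u_x\|^2-\langle\Lambda^{-4}y,u_x\rangle-\|\Lambda^{-2}v_x\|^2 .$$

The three differentiated quantities are $O(E)$. Let $Y,P,V,Q,\Gamma$ be the $L^2([s,t]\times\mathbb R)$ norms of $y$, $\Lambda^{-1}p_x$, $\Lambda^{-1}v$, $\Lambda^{-2}u_x$, $\Lambda^{-1}g_x$ respectively. The energy identity gives $Y^2\lesssim E(s)$. The three identities then give

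$$P^2\lesssim E(s)+\Gamma^2+V^2,\qquad V^2\lesssim E(s)+\Gamma^2+E(s)^{1/2}Q,\qquad Q^2\lesssim E(s)+V^2.$$

Hence $P^2+V^2+Q^2\lesssim E(s)+\Gamma^2$.

Write $\Delta_hf=f(\cdot+h)-f$. By Plancherel's theorem,

$$\|\Lambda^{-1}f_x\|^2=\frac14\int e^{-|h|}\|\Delta_hf\|^2dh.$$

Since $|\Delta_hg|\lesssim\delta|\Delta_hp|$, it follows that $\Gamma\lesssim\delta P$. For small $\delta$ this term is absorbed. ∎

Apply $\|f\|_\infty^2\le\|f\|\|f_x\|$ separately to the parts of $p$ with $|\xi|\le1$ and $|\xi|>1$. This gives $\|p\|_\infty^4\lesssim N^2\mathcal D$. By (10) there is $\lambda_0\ge1$, with the same dependence as $K$, such that $N(t)\le2$ for $t\ge\lambda_0$. By Lemma 6,

$$\int_{\lambda_0}^\infty\|p\|_\infty^4\,dt\le C. \tag{15}$$

**Lemma 7.** For $\lambda\ge1$ and $t\ge0$,

$$\mathcal L_\lambda(t)\lesssim\mathcal L_\lambda(0)+\lambda^{-2}E(0)+\lambda^{-5/2}\int_0^tE\,ds, \tag{16}$$

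$$\mathcal L_\lambda(0)^{1/2}\lesssim E(t)^{1/2}+\lambda^{-1}+\lambda^{-2}\int_0^tE^{1/2}ds. \tag{17}$$

*Proof.* The functions $P=p+v_x$ and $Q=u-y_x+\gamma v_x$ satisfy

$$P_t=u_{xx},\qquad Q_t=(\gamma u-a^2p-g)_{xx}. \tag{18}$$

Also $|\hat P-\hat p|+|\hat Q-\hat u|\lesssim|\xi||\hat U|$. Integrating (18) in time and taking the $L^2$ norm over $|\xi|\le1/\lambda$ gives (17).

For $|\xi|\le1$, (18) also gives

$$\tfrac12\partial_t\big(a^2|\hat P|^2+|\hat Q|^2\big)=-\gamma\xi^2|\hat u|^2+O\big(|\xi|^3|\hat U|^2+\xi^2|\hat g||\hat U|\big).$$

We have $\|\hat g\|_\infty\lesssim\|p\|^2\lesssim E\le1$. So the integral of the right side over $|\xi|\le1/\lambda$ is at most $C\lambda^{-5/2}E$. This proves (16). ∎

## 4. High frequencies

**Proposition 8.** Let $0\le\alpha\le1/2$, $L\ge1$, $\lambda\ge\lambda_0$ and $0\le t\le L\lambda^2$. Suppose $E(s)\le X(1+s)^{-\alpha}$ on $[0,t]$. Then

$$\mathcal H_\lambda(t)\le\mathcal H_\lambda(0)+C\delta LX\lambda^{-2\alpha}+KN_0^2\lambda^{-3/2}, \tag{19}$$

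$$\mathcal H_\lambda(0)\le\mathcal H_\lambda(t)+CLX\lambda^{-2\alpha}+KN_0^2\lambda^{-3/2}. \tag{20}$$

The constants do not depend on $\alpha,L,\lambda,t,X$.

The bound (19) is linear in $X$, with a small coefficient. This is why no Besov norm needs to be small.

*Proof.* Put $\Theta=(\|\rho\|_\infty+N)N^2$. By (10), $N^2\le KN_0^2$ at all times. On $[0,t]$, (10) also gives

$$N^2\le CX(1+s)^{-\alpha}+KN_0^2e^{-\nu s},\qquad\Theta\le C\delta X(1+s)^{-\alpha}+KN_0^2e^{-\nu s}. \tag{21}$$

**Step 1. The energy flux.** From (1) and translation invariance of the integral,

$$\frac d{dt}\Big(\tfrac12\|\Delta_h(v,u,y)\|^2-\int\sigma(p)\Delta_hp\Big)+\gamma\|\Delta_hy\|^2=\int y_x\big(\Delta_h\sigma(p)-\sigma'(p)\Delta_hp\big). \tag{22}$$

Here $\|\Delta_hy\|^2\le h^2N^2$, and

$$-\int\sigma(p)\Delta_hp=\int\big(\Delta_hW(p)-W'(p)\Delta_hp\big)=O(h^2N^2).$$

By partial fractions, each multiplier $\xi^l/(1+\xi^6)$ with $0\le l\le5$ has a bounded, exponentially decaying convolution kernel. Let $G$ be the kernel for $l=0$, and let $G_\lambda(h)=\lambda G(\lambda h)$. Then

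$$\tfrac12\int G_\lambda(h)\|\Delta_hf\|^2dh=\int\mu_\lambda|\hat f|^2d\xi.$$

Let $F$ be the integral of the right side of (22) against $G_\lambda(h)\,dh$. Integrating (22) in $h$ and in time gives

$$\mathcal H_\lambda(t)-\mathcal H_\lambda(0)+2\gamma\int_0^t\!\!\int\mu_\lambda|\hat y|^2d\xi\,ds=\int_0^tF\,ds+O(KN_0^2\lambda^{-2}).$$

We have $0\le\int\mu_\lambda|\hat y|^2d\xi\le\lambda^{-2}N^2$. In view of (21), both (19) and (20) will therefore follow from

$$\Big|\int_0^tF\,ds\Big|\le C\delta LX\lambda^{-2\alpha}+KN_0^2\lambda^{-3/2}. \tag{23}$$

Define

$$\mathcal S(f_1,f_2,f_3)=\iint G_\lambda(h)f_1(x)\Big(\int_0^hf_2(x+z)\,dz\Big)\Big(\int_0^hf_3(x+z)\,dz\Big)dx\,dh .$$

The function $\int_0^hf(\cdot+z)\,dz$ has $L^2$ norm at most $|h|\|f\|$ and $L^\infty$ norm at most $|h|^{1/2}\|f\|$. Taylor's formula thus gives

$$|F|\lesssim\lambda^{-3/2}\Theta,\qquad F=\tfrac12\sigma''(0)\,\mathcal S(y_x,p_x,p_x)+O\big(\lambda^{-3/2}\|p\|_\infty\Theta\big). \tag{24}$$

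By (21), the times $s\le\min(t,\lambda)$ contribute at most

$$C\delta X\lambda^{-1/2-\alpha}+KN_0^2\lambda^{-3/2}$$

to (23). This is acceptable because $\alpha\le1/2$. It remains to treat the interval $[\lambda,t]$ when $t>\lambda$.

**Step 2. Negligible terms.** Put

$$\mathcal E=\lambda^{-2}\int_0^t\Theta\,ds+\lambda^{-3/2}\int_\lambda^t\|p\|_\infty\Theta\,ds+\lambda^{-1/2}E(\lambda)^{3/2}.$$

Use (21), and estimate the middle term by Hölder's inequality and (15). This gives

$$\mathcal E\le C\delta X\big(\lambda^{-2}t^{1-\alpha}+\lambda^{-3/2}t^{3/4-\alpha}+\lambda^{-1/2-\alpha}\big)+KN_0^2\lambda^{-3/2}.$$

Since $t\le L\lambda^2$, this is bounded by the right side of (23). For functions of time, write $F_1\equiv F_2$ if $|\int_\lambda^t(F_1-F_2)\,ds|\lesssim\mathcal E$. We must show that $F\equiv0$.

Call a trilinear form $\mathcal A$ a *$\lambda$-form* if

$$\mathcal A(f_1,f_2,f_3)=\int_{\mathbb R^3}\!\int\prod_{j=1}^3f_j(x+z_j)\,dx\,d\omega(z)$$

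for a measure $\omega$ of total variation $O(\lambda^{-2})$, and if also

$$|\mathcal A(f_1,f_2,f_3)|\lesssim\lambda^{-3/2}\|f_1\|\|f_2\|\|f_3\|.$$

The form $\mathcal S$ is a $\lambda$-form.

Let $\beta=b(0)\ne0$. By (2),

$$y_x=\beta(w_+-w_-)+q_1,\qquad p_x=-\beta(w_++w_-)+q_2. \tag{25}$$

Here $\|q_i\|\lesssim N$. Each $q_i$ is the sum of a function with $L^\infty$ norm $O(\|\rho\|_\infty)$ and a function with $L^2$ norm $O(\|p\|_\infty N)$.

Every $\lambda$-form $\mathcal A$ has the following two properties.

(a) *If one argument is $q_i$ and the other two have $L^2$ norm $O(N)$, then $\mathcal A\equiv0$.* Indeed, the two defining bounds give
$$|\mathcal A|\lesssim\lambda^{-2}\|\rho\|_\infty N^2+\lambda^{-3/2}\|p\|_\infty N^3.$$

(b) *If every argument is $w_+$ or $w_-$ and both occur, then $\mathcal A\equiv0$.* Indeed, (6) and the Cauchy–Schwarz inequality give $\int_I|\mathcal A|\,ds\lesssim\lambda^{-2}E(t_0)^{3/2}$ on an interval $I$ of length at most one starting at $t_0$. Sum over $t_0=\lambda,\lambda+1,\dots$ up to $t$. Since $E$ is nonincreasing, the total is at most $C\lambda^{-2}\int_0^tE^{3/2}ds\lesssim\mathcal E$.

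By (24), (25), (a) and (b),

$$F\equiv\tfrac12\sigma''(0)\beta^3\big[\mathcal S(w_+,w_+,w_+)-\mathcal S(w_-,w_-,w_-)\big]. \tag{26}$$

**Step 3. An algebraic identity.** The symbol of a form as above is $\int e^{i\xi\cdot z}d\omega(z)$, restricted to the plane $\xi_1+\xi_2+\xi_3=0$. The value $\mathcal A(f,f,f)$ depends only on the symmetrization of this symbol. Write

$$e_2=\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1,\qquad e_3=\xi_1\xi_2\xi_3,\qquad\tau_j=\frac1{1+\xi_j^6}.$$

The symbol of $\mathcal S$ is $\lambda^{-2}S(\xi/\lambda)$, where

$$S(\xi)=-\frac{\tau_1-\tau_2-\tau_3+1}{\xi_2\xi_3}=-\frac{\xi_1\big(2\tau_1+1-\tau_1-\tau_2-\tau_3\big)}{e_3}.$$

Since $\sum_j\xi_j=0$, the symmetrization of $S$ is $-\frac2{3e_3}\sum_j\xi_j\tau_j$.

On this plane Newton's identities give

$$\sum_j\xi_j^7=7e_2^2e_3,\qquad\sum_{i<j}(\xi_i\xi_j)^5=e_2^5+5e_2^2e_3^2 .$$

Bringing the sum to a common denominator, we find

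$$\sum_j\xi_j\tau_j=\tau_1\tau_2\tau_3\Big(-\sum_j\xi_j^7+e_3\sum_{i<j}(\xi_i\xi_j)^5\Big)=e_3\,e_2\,n(\xi),$$

where

$$n(\xi)=e_2\,(e_2^3+5e_3^2-7)\,\tau_1\tau_2\tau_3 .$$

So the symmetrization of $S$ is $-\frac23e_2n$. This divisibility by $e_2$ is the reason for the exponent $6$ in $\mu_\lambda$.

Let $\mathcal T$ and $\mathcal B$ be the forms with symbols

$$\lambda^{-2}(\xi_2\xi_3\,n)(\xi/\lambda)\qquad\text{and}\qquad i\lambda^{-1}(e_3\,n)(\xi/\lambda),$$

respectively. The form $\mathcal B$ is symmetric, and the symmetrization of $\xi_2\xi_3n$ is $\frac13e_2n$. Therefore

$$\mathcal S(f,f,f)=-2\,\mathcal T(f,f,f),\qquad\mathcal B(f_1,f_2,f_3)=\mathcal T(\partial_xf_1,f_2,f_3). \tag{27}$$

The numerators of $\xi_2\xi_3n$ and $e_3n$ have degree at most five in each variable. Both functions are thus finite linear combinations of products $\prod_j\xi_j^{l_j}/(1+\xi_j^6)$ with $l_j\le5$.

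Each factor has a kernel $H\in L^1\cap L^2$. Convolution with $\lambda H(\lambda\,\cdot)$ has norm $O(1)$ on $L^2$, and norm $O(\lambda^{1/2})$ from $L^2$ to $L^\infty$. Hence $\mathcal T$ is a $\lambda$-form, whose measure is a finite sum of tensor products of these kernels, and

$$|\mathcal B(f,f,f)|\lesssim\lambda^{-1/2}\|f\|^3. \tag{28}$$

**Step 4. The normal form.** By symmetry and translation invariance, $\mathcal B(f_x,f,f)=0$. Using (3), (27), (25), (a) and (b), we obtain

$$\begin{aligned}\frac d{dt}\mathcal B(w_\pm,w_\pm,w_\pm)&=-\tfrac32\,\mathcal T(y_x,w_\pm,w_\pm)\\&\equiv\mp\tfrac32\beta\,\mathcal T(w_\pm,w_\pm,w_\pm)=\pm\tfrac34\beta\,\mathcal S(w_\pm,w_\pm,w_\pm).\end{aligned}$$

By (28), the integral of the left side over $[\lambda,t]$ is $O(\lambda^{-1/2}E(\lambda)^{3/2})$. Thus $\mathcal S(w_\pm,w_\pm,w_\pm)\equiv0$, and (26) gives $F\equiv0$. This proves (23) and the proposition. ∎

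## 5. Proofs of Theorem 2 and Corollary 3

Put $A_\lambda=\mathcal L_\lambda(0)+\mathcal H_\lambda(0)$. By dominated convergence, $A_\lambda\to0$ as $\lambda\to\infty$. For $0<\alpha\le1/2$, summing geometric series over dyadic shells gives

$$\|U_0\|^2+\sup_{\lambda\ge1}\lambda^{2\alpha}A_\lambda\ \approx_\alpha\ \|U_0\|^2+\|(u_0,p_0)\|^2_{\dot B^{-\alpha}_{2,\infty}}+\|(v_0,u_0)\|^2_{B^\alpha_{2,\infty}}. \tag{29}$$

**A contraction inequality.** Let $0\le\alpha\le1/2$, $L\ge1$, $\lambda\ge\lambda_0$ and $t=L\lambda^2$. Suppose $E(s)\le X(1+s)^{-\alpha}$ on $[0,t]$. Average (14) over $[t/2,t]$, and use the monotonicity of $E$, Lemma 6, (16) and (19). This yields

$$E(t)\le\frac CL\,E(t/2)+CA_\lambda+C(\delta+\lambda^{-1/2})LX\lambda^{-2\alpha}+KN_0^2\lambda^{-3/2}.$$

Since $\lambda^{-2\alpha}\le2L(1+t)^{-\alpha}$, the first and third terms together are at most

$$C_1\big(L^{-1}+(\delta+\lambda^{-1/2})L^2\big)X(1+t)^{-\alpha},$$

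where $C_1\ge1$ depends only on $\sigma,\gamma,p_*$.

Fix $L=4C_1$. Then fix $\delta\le(8C_1L^2)^{-1}$, small enough for Proposition 4 and Lemma 6. This determines $\varepsilon(M,\theta)$. Finally enlarge $\lambda_0$ so that $\lambda_0^{-1/2}\le(8C_1L^2)^{-1}$. We obtain

$$E(t)\le\tfrac12X(1+t)^{-\alpha}+CA_\lambda+KN_0^2\lambda^{-3/2},\qquad\lambda=\sqrt{t/L}\ge\lambda_0. \tag{30}$$

**Convergence to zero.** Take $\alpha=0$ and $X=E(0)$ in (30), and let $t\to\infty$. This gives $E(\infty)\le E(0)/2$.

The derivation used only the equations and the bounds (10) for the smooth approximations. These bounds persist under forward time translation, with the same $N_0$ and a larger $K$. Hence $E(\infty)\le E(t_*)/2$ for every $t_*\ge0$, and so $E(\infty)=0$.

**Sufficiency.** Suppose $A_\lambda\le A\lambda^{-2\alpha}$ for $\lambda\ge1$. Put $X(T)=\sup_{t\le T}(1+t)^\alpha E(t)$, which is finite. Use (30) for $L\lambda_0^2\le t\le T$, and $E(t)\le E(0)$ for earlier times. Then

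$$X(T)\le\tfrac12X(T)+K(A+N_0^2).$$

So $X(T)\le2K(A+N_0^2)$ for every $T$. By (29), this is the estimate stated in Theorem 2.

**Necessity.** Suppose $E(t)\le X(1+t)^{-\alpha}$ for all $t$. Apply (17), and (20) with $L=1$, at time $t=\lambda^2$. Since $\mathcal H_\lambda(t)\lesssim E(t)$, we find

$$A_\lambda\le\big(CX+C+KN_0^2\big)\lambda^{-2\alpha}\qquad\text{for }\lambda\ge\lambda_0.$$

Also $A_\lambda\lesssim\|U_0\|^2$ for all $\lambda$. By (29), both Besov norms are finite. This proves Theorem 2. ∎

**Proof of Corollary 3.** The equivalence follows from Theorem 2 and the embedding $L^1\subset\dot B^{-1/2}_{2,\infty}$.

Suppose now that $E(t)\le X(1+t)^{-1/2}$ and $(\int u_0,\int p_0)\ne(0,0)$. By continuity of $\hat u_0$ and $\hat p_0$, there is $c_0>0$ with $\mathcal L_\lambda(0)^{1/2}\ge c_0\lambda^{-1/2}$ for large $\lambda$. Take $\lambda=R\sqrt t$ in (17), with $R\ge1$. For large $t$,

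$$c_0R^{-1/2}t^{-1/4}\le CE(t)^{1/2}+Ct^{-1/2}+CX^{1/2}R^{-2}t^{-1/4}.$$

Fix $R$ so large that the last term is at most half the left side. Multiplying by $t^{1/4}$ and letting $t\to\infty$ gives the lower bound. ∎

## References

[A] S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, *Invent. Math.* 145 (2001).

[Bä] J. Bärlin, Nonlocalized damping estimates for hyperbolic systems of balance laws in one space dimension, arXiv:2604.27877.

[Br] L. Brandolese, Characterization of solutions to dissipative systems with sharp algebraic decay, *SIAM J. Math. Anal.* 48 (2016).

[C] W. Chen, Large time asymptotic behavior for the dissipative Timoshenko system and its application, arXiv:2408.16351.

[CLSZ] T. Crin-Barat, L. Liverani, L.-Y. Shou, E. Zuazua, Large-time asymptotics for hyperbolic systems with non-symmetric relaxation: an algorithmic approach, arXiv:2503.00236.

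[D] C. M. Dafermos, The second law of thermodynamics and stability, *Arch. Rational Mech. Anal.* 70 (1979).

[IHK] K. Ide, K. Haramoto, S. Kawashima, Decay property of regularity-loss type for dissipative Timoshenko system, *Math. Models Methods Appl. Sci.* 18 (2008).

[IK] K. Ide, S. Kawashima, Decay property of regularity-loss type and nonlinear effects for dissipative Timoshenko system, *Math. Models Methods Appl. Sci.* 18 (2008).

[J] F. John, Formation of singularities in one-dimensional nonlinear wave propagation, *Comm. Pure Appl. Math.* 27 (1974).

[L] P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, *J. Math. Phys.* 5 (1964).

[Ma] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[MK] N. Mori, S. Kawashima, Global existence and optimal decay of solutions to the dissipative Timoshenko system, *RIMS Kôkyûroku*, no. 1971.

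[Sc] M. E. Schonbek, $L^2$ decay for weak solutions of the Navier–Stokes equations, *Arch. Rational Mech. Anal.* 88 (1985).

[Sh] J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* 38 (1985).

[XMK] J. Xu, N. Mori, S. Kawashima, Global existence and minimal decay regularity for the Timoshenko system: the case of non-equal wave speeds, *J. Differential Equations* 259 (2015); arXiv:1503.06291.
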